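\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\K}{\mathrm{K}}
\newcommand{\B}{\mathbb{B}}
\title{Everywhere complex sequences:\\ the exact limits of randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary sequence is $f$-everywhere complex if each of its substrings of
length $n$ has Kolmogorov complexity at least $f(n)-O(1)$. Rumyantsev showed
that a probabilistic algorithm can produce such a sequence for
$f(n)=n/\log^2 n$ but not for $f(n)=\alpha n$, and left the case $n/\log n$ open.

First, we settle the problem for every computable $f$. An algorithm exists if
and only if a certain series converges. In particular, $n/\log^* n$ is
impossible, while $n/(\log^* n)^{1+\varepsilon}$ is possible.

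For linear bounds we also determine how fast the probability of success decays
with the length of the output. The answer changes at $\alpha=1/2,1/3,1/4,\ldots$

Finally, we show that for linear bounds randomness does not help even in the
presence of an arbitrary oracle, and that for $\alpha<\beta$ some everywhere
complex sequence of rate $\alpha$ cannot be transformed into one of rate $\beta$.
\end{abstract}

\section{Introduction}

We study how hard it is to generate a binary sequence that has no simple
substrings. Simplicity is measured by the prefix Kolmogorov complexity $\K$;
see~\cite{dh} for this notion and for Martin-L\"of randomness. We often use the
fact that fewer than $2^t$ strings have complexity less than $t$. Logarithms
are binary, and $\B=\{0,1\}$. A probabilistic algorithm tosses a fair coin and
prints a finite or infinite sequence of bits.

Independent coin tosses do not solve the problem, since every string eventually
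occurs among them. Nevertheless, a solution exists~\cite{dls}.

\begin{lemma}[Levin]\label{levin}
For each $\alpha\in(0,1)$ there are an infinite binary sequence and a constant
$c$ such that $\K(y)\ge\alpha|y|-c$ for all substrings $y$ of this sequence.
\end{lemma}

Such sequences are called everywhere complex, or shift-complex.
Rumyantsev~\cite{rum} proved that every probabilistic algorithm produces them
with probability~$0$. He also showed that the bound $a_{\lfloor\log n\rfloor}n$
can be achieved with probability $1$ if $\sum a_i$ is a computable convergent
series. The bounds between these two results, such as $n/\log n$, were left open.

The negative result was later strengthened, still for linear bounds.
Khan~\cite{khan} proved that a Martin-L\"of random sequence computes an
everywhere complex one only if it computes the halting problem. Bienvenu and
Porter~\cite{bp} showed that the sequences of Lemma~\ref{levin}, for fixed
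computable $\alpha$ and fixed $c$, form a \emph{deep} class: the probability of
printing an $N$-bit prefix of one of them tends to $0$ with a computable rate.
Jananthan~\cite{jan} studied general bounds $f$ and weakened the randomness
needed for the positive result, keeping the condition
$\sum f(2^m)/2^m<\infty$. His open questions include depth for general bounds
and the separation of the problems given by different values of $\alpha$.

In this paper we find the exact border between the possible and the impossible
bounds. We then strengthen the linear case in two directions, by estimating the
probability of success and by allowing an oracle.

\section{The results}

Let $f$ be a nonnegative function on the positive integers, and let $c\ge0$. A
finite or infinite sequence is \emph{$(f,c)$-complex} if $\K(y)\ge f(|y|)-c$ for
all its nonempty substrings $y$. An infinite sequence is \emph{$f$-everywhere
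complex} if it is $(f,c)$-complex for some $c$. When $f(n)=\alpha n$, we write
$\alpha$ in place of $f$. Let $\kappa_x(n)$ be the least complexity of an
$n$-bit substring of $x$.

Put $t_0=1$ and $t_{j+1}=2^{t_j}$, and define
$$
\rho_j(f)=\max_{t_j\le n<t_{j+1}}\frac{f(n)}{n},\qquad
S(f)=\sum_{j=0}^\infty\rho_j(f).
$$

\begin{theorem}\label{neg}
For every probabilistic algorithm, with probability $1$ the output $\omega$ is
either finite or satisfies $S(\kappa_\omega)<\infty$. In particular, if $f$ is
any function with $S(f)=\infty$, then every probabilistic algorithm produces an
$f$-everywhere complex sequence with probability~$0$.
\end{theorem}

\begin{theorem}\label{pos}
If $f$ is a computable integer-valued function with $S(f)<\infty$, then some
probabilistic algorithm produces an $f$-everywhere complex sequence with
probability~$1$.
\end{theorem}

These theorems decide every computable bound. Neither monotonicity of $f$ nor
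computability of the sum is assumed. Let $\log^*n$ be the least $j$ with
$t_j\ge n$. Then the bound $n/(\log^*n)^s$ is achievable exactly when $s>1$. In
particular, $n/\log n$ is achievable, which answers the question
of~\cite{rum}. Since $S(\log n)<\infty$, both theorems hold for plain
complexity as well.

For the next result fix a universal probabilistic algorithm, which simulates
the $i$th algorithm with probability $2^{-i}$. Let $p_N(\alpha,c)$ be the
probability that it prints at least $N$ bits and the first $N$ of them form an
$(\alpha,c)$-complex string. Write $\log^{(r)}$ for the logarithm iterated $r$
times.

\begin{theorem}\label{rate}
Let $r\ge1$ be an integer and let $\frac1{r+1}\le\alpha<\frac1r$. For every
sufficiently large $c$,
$$
\log\frac1{p_N(\alpha,c)}=\Theta\bigl(\log^{(r)}N\bigr)\qquad(N\to\infty).
$$
\end{theorem}

So the probability is $N^{-\Theta(1)}$ for $1/2\le\alpha<1$, it is
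$(\log N)^{-\Theta(1)}$ for $1/3\le\alpha<1/2$, and so on.

In the last two theorems the algorithms may use an oracle, but $\K$ remains the
unrelativized complexity.

\begin{theorem}\label{oracle}
For every oracle $X$ and every $\alpha\in(0,1)$ the following are equivalent.

\textup{(a)} Some probabilistic algorithm with oracle $X$ produces an
$\alpha$-everywhere complex sequence with positive probability.

\textup{(b)} $X$ computes an $\alpha$-everywhere complex sequence.

\textup{(c)} $X$ computes a two-sided $\alpha$-everywhere complex sequence,
that is, one indexed by $\mathbb Z$.

\textup{(d)} For some $\gamma<1$, $X$ computes a sequence of sets
$F_n\subseteq\B^n$ such that, for all large $n$, we have $|F_n|\le2^{\gamma n}$
and $F_n$ contains every $n$-bit string of complexity less than $\alpha n$.
\end{theorem}

No computable sequence is everywhere complex, so Rumyantsev's negative result
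is the case of computable $X$.

\begin{theorem}\label{hier}
Let $0<\alpha<\beta<1$. There is an $\alpha$-everywhere complex sequence
$\omega$ such that every sequence $\xi$ computable from $\omega$ satisfies
$$
\liminf_{m\to\infty}\frac{\K(\xi_0\ldots\xi_{m-1})}{m}<\beta.
$$
Every probabilistic algorithm with oracle $\omega$ produces a
$\beta$-everywhere complex sequence with probability~$0$.
\end{theorem}

The problems of raising the rate and of passing to two-sided sequences are
discussed in~\cite{khan}. The lower limit in Theorem~\ref{hier} is the effective
Hausdorff dimension of $\xi$. Miller~\cite{miller-dim} first proved that
dimension cannot always be raised by a Turing reduction. Theorem~\ref{hier}
shows that the obstacle persists when all substrings of the source are complex.
Related bounds on the dimension computable from diagonally noncomputable
functions were recently obtained by Liu~\cite{liu}.

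\section{Proof of Theorem~\ref{pos}}

We begin with the construction. As in~\cite{rum}, we reserve disjoint
arithmetic progressions for different lengths and repeat random bits along
them. The difference is that the period may be almost exponential in the length
of the substrings that it serves. A substring then sees a short piece of a long
random word, and all such pieces are complex with high probability. Hence one
progression serves a very long range of lengths.

An \emph{arc} of a cyclic word $z$ is a block of at most $|z|$ cyclically
consecutive positions. We use the same name for the string written there.

\begin{proof}[Proof of Theorem~\ref{pos}]
For $j\ge3$ put $u_{2j}=t_j$ and $u_{2j+1}=t_j^2$. This sequence increases, and
$\log u_{i+1}\le2\sqrt{u_i}$. The numbers
$$
a_i=\rho_{\lfloor i/2\rfloor}(f)+u_i^{-1/4}
$$
form a computable sequence of positive rationals with a finite sum. Fix
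$i_0\ge6$ with $\sum_{i\ge i_0}a_i<1/2$. For $i\ge i_0$ let $q_i$ be the power
of two with $a_i\le1/q_i<2a_i$.

Since $\sum1/q_i<1$, the Kraft--Chaitin theorem gives a computable sequence of
strings $w_i$ of lengths $\log q_i$, none of which is a prefix of another. Let
$P_i$ be the set of integers $k\ge i$ whose lowest binary digits, read from the
least significant one, form $w_i$. The sets $P_i$ are disjoint arithmetic
progressions with differences $q_i$. The condition $k\ge i$ lets us decide which
of them, if any, contains a given $k$.

For each $i\ge i_0$ the algorithm chooses a uniformly random cyclic word $z_i$
of length $u_{i+1}$ and writes it periodically along $P_i$. All other positions
get zeros.

Let $u_i\le n<u_{i+1}$ with $i\ge i_0$, and put
$\ell(n)=\lfloor(n-i)/q_i\rfloor$. As $i=O(\log n)$,
$$
\ell(n)\ge a_in-i-1\ge f(n)+n^{3/4}-O(\log n).
$$
The probability that some arc of $z_i$ of length $\ell(n)$ has complexity less
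than $\ell(n)-3\sqrt n$ is at most $u_{i+1}2^{-3\sqrt n}\le2^{-\sqrt n}$. By the
Borel--Cantelli lemma, almost surely this happens for only finitely many $n$.

Every $n$-bit substring $x$ of the output covers at least $\ell(n)$ consecutive
points of $P_i$. So an arc of $z_i$ of length $\ell(n)$ can be computed from $x$
and the offset of the first of these points, which takes $O(\log n)$ bits.
Therefore, almost surely, for all large $n$ and all such $x$,
$$
\K(x)\ge\ell(n)-3\sqrt n-O(\log n)\ge f(n).
$$
The constant $c$ takes care of the finitely many remaining lengths.
\end{proof}

The exceptional events in this proof are uniformly effectively open, so they
form a Solovay test. Thus the algorithm succeeds on every Martin-L\"of random
sequence of coin tosses.

\section{Proof of Theorem~\ref{neg}}

Let $L_n(x)$ be the set of $n$-bit substrings of $x$, and let
$h_x(n)=\frac1n\log|L_n(x)|\in[0,1]$. Cutting a substring into blocks of length
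$m$ and a shorter remainder, we get
\begin{equation}\label{mono}
h_x(n)\le h_x(m)+m/n\qquad(m\le n\le|x|).
\end{equation}

The next lemma says that an algorithm can make all $n$-bit substrings complex
only at the price of a drop in $h_x$ between lengths of order $\log n$ and $n$.
Its proof refines the sampling argument of~\cite{rum}. A similar argument gives
the theorem of Epstein and Levin on simple members of sets~\cite{el}.

\begin{lemma}\label{drop}
For every probabilistic algorithm there is a constant $C$ with the following
property. For each integer $d\ge1$, with probability at least $1-2^{-d}$, all
finite prefixes $x$ of the output and all $1\le m\le n\le|x|$ satisfy
\begin{equation}\label{main}
\kappa_x(n)\le n\bigl(h_x(m)-h_x(n)\bigr)+C(2^m+d+\log n).
\end{equation}
\end{lemma}

\begin{proof}
Consider a tuple $(n,m,L,k)$, where $1\le m\le n$ and $L\subseteq\B^m$ is
nonempty. Let $U$ be the set of $n$-bit strings made of $\lfloor n/m\rfloor$
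blocks from $L$ followed by an arbitrary remainder. The last entry is an integer
with $0\le k\le\log|U|$. Put
$$
b=d+2^{m+1}+3\lceil\log(n+1)\rceil+1.
$$

Run the algorithm until $2^k$ different elements of $U$ have appeared as
substrings of the output. Then stop, and let $D$ be the set of these elements.
Call the finite sequence of coin tosses used a \emph{halting run}. Let $q$ be
the probability of stopping, and let $i$ be the largest integer with $i2^{-b}<q$
(take $i=0$ if $q=0$). Knowing the tuple, $d$ and $i$, we can enumerate halting
runs until their total probability is at least $i2^{-b}$. The halting runs that
were not enumerated have total probability at most $2^{-b}$.

A list of $s=\lceil b|U|2^{-k}\rceil$ independent uniformly random elements of
$U$ misses a given $D$ with probability at most $e^{-b}<2^{-b}$. By averaging,
there is a list for which the enumerated runs whose set $D$ is missed have total
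probability at most $2^{-b}$. We find the first such list by exhaustive search.
The tuple, $d$ and $i$ can be described by $O(b)$ bits, so each element of this
list has complexity at most
$$
\log s+O(b)=\log|U|-k+O(b).
$$

Say that the tuple \emph{fails} if the process stops and $D$ contains no element
of the list. This has probability at most $2^{1-b}$. The probability that some
tuple fails is therefore at most
$$
2^{-d}\sum_{m\ge1}2^{2^m}2^{-2^{m+1}}\sum_{n\ge1}\frac{n+1}{(n+1)^3}\le2^{-d}.
$$

Suppose that no tuple fails. Given $x,m,n$, take $L=L_m(x)$ and
$k=\lfloor nh_x(n)\rfloor$. Then $L_n(x)\subseteq U$, so the process stops with
$D\subseteq L_n(x)$. Hence some element of the list is a substring of $x$. Since
$\log|U|\le nh_x(m)+m$, we obtain~\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Assume that the event of Lemma~\ref{drop} occurs, and let $x$ be a prefix of the
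output of length at least $t_{J+2}$. For $2\le j\le J$ and $t_j\le n<t_{j+1}$,
apply~\eqref{main} with $m=t_{j-2}$. Here $2^m=t_{j-1}\le\log n$ and
$(\log n)/n\le t_{j-1}/t_j$. Also $h_x(n)\ge h_x(t_{j+2})-n/t_{j+2}$
by~\eqref{mono}. Thus
$$
\rho_j(\kappa_x)\le h_x(t_{j-2})-h_x(t_{j+2})
+\frac{t_{j+1}}{t_{j+2}}+C\,\frac{d+2t_{j-1}}{t_j}.
$$
When we sum over $j$, the values of $h_x$ telescope and contribute at most $4$.
The series $\sum t_{j-1}/t_j$ converges, so
\begin{equation}\label{sum}
\sum_{j=2}^J\rho_j(\kappa_x)\le C'd,
\end{equation}
where $C'$ depends only on the algorithm.

If the output $\omega$ is infinite, then $J$ is arbitrary and
$\kappa_\omega(n)\le\kappa_x(n)$, so $S(\kappa_\omega)<\infty$. Letting
$d\to\infty$ proves the first claim. The second follows because
$\rho_j(f)\le\rho_j(\kappa_\omega)+c/t_j$ when $\omega$ is $(f,c)$-complex.
\end{proof}

The proof also extends the results of~\cite{khan,bp} to the largest possible
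range of bounds.

\begin{corollary}
Let $f$ be computable and integer-valued. If $S(f)<\infty$, then every
Martin-L\"of random sequence computes an $f$-everywhere complex sequence. If
$S(f)=\infty$, then for each integer $c\ge0$ the class of infinite
$(f,c)$-complex sequences is empty or deep, and a Martin-L\"of random sequence
that computes a member of it computes the halting problem.
\end{corollary}

\begin{proof}
The first claim was noted after the proof of Theorem~\ref{pos}. For the second,
apply~\eqref{sum} to the universal algorithm. Given $d$, compute $J$ with
$\sum_{j=2}^J\rho_j(f)>C'd+c$. The output then has an $(f,c)$-complex prefix of
length $t_{J+2}$ with probability at most $2^{-d}$, which gives depth. The
statement about random sequences holds for every deep effectively closed
class~\cite{bp}.
\end{proof}

\section{Proof of Theorem~\ref{rate}}

The upper bound on $p_N$ follows from Lemma~\ref{drop}. For the lower bound we
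interleave $r$ periodic words. The first of them is responsible for short
substrings, and to choose it we guess which short strings are simple. We must
check that avoiding these strings does not make long simple strings likely. The
following lemma does this by the usual induction for the Lov\'asz local lemma
(compare~\cite{hss}).

\begin{lemma}\label{cyclic}
Let $\theta,\varepsilon\in(0,1)$ satisfy
$\varepsilon\sum_{\ell\ge1}\ell\theta^\ell\le1-\theta$. Suppose that for each
$\ell\ge1$ at most an $\varepsilon\theta^{2\ell}$ fraction of the $\ell$-bit
strings are declared bad. For all $T$ and $d$, a uniformly random cyclic word of
length $T$ has, with positive probability, no bad arc of length at most $d$.
Conditioned on this event, any given arc of any length $\ell$ is bad with
probability at most $\theta^\ell$.
\end{lemma}

\begin{proof}
For a set $V$ of positions, let $Z(V)$ be the probability that $V$ contains no
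bad arc of length at most $d$. We show by induction on $|V|$ that
$Z(V)\ge\theta Z(V\setminus\{v\})$ for $v\in V$. For an arc $I$ with
$v\in I\subseteq V$, the induction hypothesis gives
$Z(V\setminus I)\le\theta^{-|I|}Z(V\setminus\{v\})$. At most $\ell$ arcs of
length $\ell$ contain $v$, and the bits in $I$ are independent of those in
$V\setminus I$. So
$$
Z(V\setminus\{v\})-Z(V)\le\sum_{v\in I\subseteq V}\Pr[I\text{ is bad}]\,Z(V\setminus I)
\le(1-\theta)Z(V\setminus\{v\}),
$$
as required. Now let $V$ be the set of all positions. Then $Z(V)\ge\theta^T>0$,
and the conditional probability that an arc $I$ is bad is at most
$\Pr[I\text{ is bad}]\,Z(V\setminus I)/Z(V)\le\theta^{|I|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
\emph{Upper bound on $p_N$.} Fix $n_0$ with $\K(0^{n_0})<\alpha n_0-c$. An
$(\alpha,c)$-complex string $x$ does not contain $0^{n_0}$, so
$h_x(n_0)\le1-\delta$ for a fixed $\delta>0$. Given $d\ge1$, put $n_1=Bd$ and
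$n_{i+1}=B2^{n_i}$ for $1\le i\le r$. Take $C$ from Lemma~\ref{drop} for the
universal algorithm. If the integer $B\ge n_0$ is large enough, then for all $d$
$$
\frac{c+C(2^{n_{i-1}}+d+\log n_i)}{n_i}<\frac{\delta}{r+1}\qquad(1\le i\le r+1).
$$
If an $(\alpha,c)$-complex string $x$ of length $N\ge n_{r+1}$
satisfied~\eqref{main}, we would have
$$
\alpha<h_x(n_{i-1})-h_x(n_i)+\frac{\delta}{r+1}\qquad(1\le i\le r+1).
$$
Adding these inequalities gives $(r+1)\alpha<1$, which is false. Hence
$p_N(\alpha,c)\le2^{-d}$ for $N\ge n_{r+1}$. Since $\log^{(r)}n_{r+1}=O(d)$, we
may take $d=\Omega(\log^{(r)}N)$.

\emph{Lower bound on $p_N$.} Fix a rational $\beta$ with $r\alpha<\beta<1$, and
put $\theta=2^{-(1-\beta)/2}$. Call $y$ bad if $\K(y)<\beta|y|-c_0$, where the
integer $c_0$ is so large that Lemma~\ref{cyclic} applies with
$\varepsilon=2^{-c_0}$. Fix an integer $B$ with $2^{1/B}\theta<1$. Put $T_0=d$
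and $T_i=2^{\lfloor T_{i-1}/B\rfloor}$ for $1\le i\le r$. For large $d$ these
numbers increase and $\log^{(r)}T_r=\Omega(d)$. So for large $N$ we can choose a
large $d=O(\log^{(r)}N)$ with $T_r\ge N$.

Our algorithm guesses $d$ and the number of bad strings of length at most $d$.
Both guesses are correct with probability $2^{-O(d)}$, and we condition on this.
The algorithm then finds all these strings by enumeration. It chooses $z_1$
uniformly among the cyclic words of length $T_1$ that avoid them. It chooses
$z_2,\ldots,z_r$ uniformly among all cyclic words of lengths $T_2,\ldots,T_r$.
It writes $z_i$ periodically in the positions congruent to $i$ modulo $r$.

By Lemma~\ref{cyclic} for $i=1$, and directly for $i>1$, the probability that
some $z_i$ has a bad arc longer than $T_{i-1}$ is at most
$\sum_{i=1}^rT_i\theta^{T_{i-1}}/(1-\theta)$. This is less than $1/2$ for large
$d$. Suppose that there is no such arc. Then $z_1$ has no bad arcs at all.

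Let $x$ be a substring of the output of length $n$, where $r\le n\le N$. Put
$\ell=\lfloor n/r\rfloor$, and take the least $i\ge1$ with $\ell\le T_i$.
Reading every $r$th bit of $x$ from a suitable offset, we get an arc of $z_i$ of
length $\ell$. This arc is not bad, so
$$
\K(x)\ge\beta\ell-c_0-O(1)\ge\alpha n-O(1),
$$
with a constant independent of $d$ and $N$. For large $c$ it follows that
$p_N(\alpha,c)\ge2^{-O(d)}$.
\end{proof}

\section{Proof of Theorem~\ref{oracle}}

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are obvious. The main step
is (a)$\Rightarrow$(d). The substrings of an everywhere complex sequence form a
fairly dense subset of a suitable set $U$, and this subset has no simple
elements. To each string $y$ we attach a short list of elements of $U$ that are
simple whenever $y$ is. For simple $y$ the list misses the dense subset, and we
arrange that few lists can do so. The lists come from the standard random
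construction of a disperser (compare~\cite{sipser}).

\begin{lemma}\label{disp}
Let $U$ be a nonempty finite set, $0<\delta\le1$, and
$s=\lceil(\ell+2)/\delta\rceil$. There are lists $R_y$ of $s$ elements of $U$,
one for each $y\in\B^\ell$, such that every $D\subseteq U$ with
$|D|\ge\delta|U|$ is disjoint from $R_y$ for fewer than $|U|$ strings $y$.
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly. For a given $D$ and a given set
of $|U|$ strings $y$, all their lists miss $D$ with probability at most
$e^{-(\ell+2)|U|}$. There are at most $2^{(\ell+1)|U|}$ such pairs, so with
positive probability this happens for none of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oracle}]
(a)$\Rightarrow$(d). Let $\omega$ be $(\alpha,c)$-complex, with $c$ an integer,
and let $h=\inf_nh_\omega(n)$. Some string of zeros does not occur in $\omega$,
so $h<1$. Choose a rational $\lambda>1$ with $\lambda h<1$. Then choose a
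rational $\varepsilon>0$ with $\lambda(h+\varepsilon)<1$ and
$\lambda(\alpha-\varepsilon)>\alpha$. Finally choose $m$ with
$h_\omega(m)\le h+\varepsilon$, and let $L=L_m(\omega)$. With
$\eta=\frac1m\log|L|$ we have
\begin{equation}\label{param}
\lambda\eta<1,\qquad\lambda(\alpha-\varepsilon)>\alpha,
\end{equation}
and for every multiple $n$ of $m$,
\begin{equation}\label{dense}
L_n(\omega)\subseteq L^{n/m},\qquad|L_n(\omega)|\ge2^{-\varepsilon n}|L^{n/m}|.
\end{equation}

There are countably many tuples $(c,\lambda,\varepsilon,m,L)$. So we can fix one
that satisfies~\eqref{param} and for which the following event $E$ has positive
probability: the output is infinite, is $(\alpha,c)$-complex, and
satisfies~\eqref{dense}. By the Lebesgue density theorem we may assume that
$\Pr[E]>3/4$, after building finitely many coin tosses into the algorithm.

We compute $F_\ell$ as follows. Let $n$ be the least multiple of $m$ with
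$n\ge\lambda\ell$, and let $U=L^{n/m}$. Find lists $R_y$ as in Lemma~\ref{disp}
with $\delta=2^{-\varepsilon n}$, by an exhaustive search that does not use the
oracle. Consider the process that runs the algorithm until the set $D$ of
elements of $U$ seen as substrings has size at least $\delta|U|$. It stops
whenever $E$ occurs. Using $X$, enumerate finitely many halting runs of total
probability greater than $3/4$. Put $y$ into $F_\ell$ if the enumerated runs
with $D\cap R_y=\varnothing$ have total probability greater than $1/2$.

Each run counts for fewer than $|U|$ strings $y$, so
$|F_\ell|\le2|U|=O(2^{\lambda\eta\ell})$. This gives the size bound for any
$\gamma\in(\lambda\eta,1)$.

Now let $y\in\B^\ell$ and $\K(y)<\alpha\ell$. Every element of $R_y$ has
complexity at most $\alpha\ell+\varepsilon n+O(\log\ell)$. By~\eqref{param}, this
is less than $\alpha n-c$ for large $\ell$. Hence $D\cap R_y=\varnothing$ for
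every run that has a continuation in $E$. The enumerated runs of this kind have
total probability greater than $3/4-1/4$, so $y\in F_\ell$.

(d)$\Rightarrow$(c). This implication follows by relativizing the computable
local lemma of Rumyantsev and Shen~\cite{rs}. We include a direct proof, a
two-sided form of Miller's weight argument~\cite{miller-two}.

We may assume that $\gamma$ is a positive rational. Fix a rational $\mu$ with
$1/2<\mu<2^{-\gamma}$. Take $n_0$ so large that the conditions of (d) hold for
$n\ge n_0$, and that $\sigma=\sum_{n\ge n_0}n2^{\gamma n}\mu^{n-1}$ satisfies
$1/(2\mu)+2\sigma<1$.

A \emph{constraint} is an interval $I\subset\mathbb Z$ of length $n\ge n_0$ with
a string from $F_n$ written on it. Suppose that the bits in $[-k,k]$ have been
chosen. A constraint is \emph{active} if it meets $[-k,k]$ and agrees with the
chosen bits. Its weight is $\mu^{|I\setminus[-k,k]|}$. Let $W_k$ be the total
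weight of the active constraints. Those of length $n$ contribute at most
$(n+2k)2^{\gamma n}\mu^{n-2k-1}$, so $X$ computes $W_k$ with any precision.

We keep $W_k<1$, which ensures that no active constraint lies inside $[-k,k]$.
For either value of the first bit, $W_0\le\sigma<1$. Given $W_k<1$, choose the
bits at $\pm(k+1)$ at random. Each active constraint contains one or both of
these positions, so its weight is multiplied on average by at most $1/(2\mu)$.
The constraints that start at $k+1$ or end at $-k-1$ add at most $2\sigma$. So
some choice gives $W_{k+1}<1$, and $X$ can find one. The resulting sequence has
no substring in $F_n$ for $n\ge n_0$, so it is $\alpha$-everywhere complex.
\end{proof}

\section{Proof of Theorem~\ref{hier}}

By Theorem~\ref{oracle}, it is enough to construct sets $F_n$ as in (d) that
compute no sequence of dimension $\beta$ or more. We use forcing. As with bushy
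trees~\cite{gm}, the basic fact is that a union of few small sets is small. In
our case the number of sets that we may unite is bounded for short lengths and
large for long ones. The next lemma lets us respect both limits at once.

\begin{lemma}\label{cover}
Let $a,r\ge1$ be integers, let $V$ be a set of size $M\ge1$, and let
$s\ge32aM^{1/r}$. Suppose that the subsets of $V$ of size at most $s$ are colored
with at most $2^a$ colors. Then $V$ can be covered by at most $M/a+1$ of these
subsets, using at most $r$ colors in total.
\end{lemma}

\begin{proof}
We proceed in rounds. Let $Z$ be the uncovered part of $V$. If $|Z|\le s$, add
$Z$ itself to the cover and stop.

Otherwise try each color $\chi$ separately. As long as some set of color $\chi$
contains at least $a$ points of $Z$ not yet covered in this trial, take it. Let
$Z_\chi$ be the part of $Z$ that remains. Every set of color $\chi$ has fewer
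than $a$ points in $Z_\chi$.

We claim that $|Z_\chi|\le|Z|M^{-1/r}$ for some $\chi$. Suppose not. Form a set
$Y$ by including each point of $Z$ independently with probability $s/(2|Z|)$. By
Markov's inequality, $|Y|\le s$ with probability at least $1/2$. Each
$|Y\cap Z_\chi|$ has mean at least $16a$, so by the Chernoff bound it is less
than $a$ with probability at most $e^{-2a}$. Since $2^ae^{-2a}<1/2$, some $Y$ of
size at most $s$ has at least $a$ points in every $Z_\chi$. Taking $\chi$ to be
the color of $Y$, we get a contradiction.

Add to the cover the sets taken for a color given by the claim, and start the
next round. After at most $r-1$ such rounds we have $|Z|\le s$. So at most $r$
colors are used. Each set except the last covers at least $a$ new points, which
bounds the number of sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hier}]
Increasing $\alpha$ slightly, we may assume that it is rational. Choose a
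rational $\gamma\in(\alpha,1)$ and a positive integer $r$ such that
$\beta'=\alpha/\gamma+2/r<\beta$.

A \emph{family} is a sequence $G$ of sets $G_n\subseteq\B^n$, $n\ge1$. It is
\emph{admissible} if $|G_n|\le2^{\gamma n}$ for all $n$. A \emph{condition} is a
pair $(G,k)$, where $k\ge0$ is an integer and $G$ is an admissible family with
$|G_n|=O(2^{\alpha n})$. We do not require $G$ to be computable. Let $[G,k]$ be
the set of admissible families $F$ with $F_n=G_n$ for $n\le k$ and
$F_n\supseteq G_n$ for $n>k$. This set is nonempty and compact in the product
topology. We prove the following statement.

\begin{quote}
\emph{For every condition $(G,k)$, every oracle machine $\Phi$ and all large $m$,
there is a condition $(G',k')$ with $[G',k']\subseteq[G,k]$ such that, for each
$F\in[G',k']$, the output of $\Phi^F$ either has fewer than $m$ bits or starts
with an $m$-bit string of complexity at most $\beta'm$.}
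\end{quote}

Fix a positive integer $b$ with $|G_n|\le b2^{\alpha n}$ for all $n$. Increasing
$k$ only shrinks $[G,k]$, so we may assume that
\begin{equation}\label{room}
(r+1)b2^{\alpha n}\le2^{\gamma n}\qquad(n>k).
\end{equation}
Let $\mathcal H$ be the set of families $H$ with $H_n=G_n$ for $n\le k$ and
$|H_n|\le b2^{\alpha n}$ for $n>k$. This compact set contains $G$ and is
described by finitely many parameters, which do not depend on $m$.

Say that $H\in\mathcal H$ \emph{excludes} a set $Y\subseteq\B^m$ if there is no
$F\in[H,k]$ for which the output of $\Phi^F$ starts with a string in $Y$. The
property ``no $H\in\mathcal H$ excludes $Y$'' is enumerable in $m$ and $Y$.
Indeed, it holds if and only if the following decidable statement is true for
some $N>k$: for each initial part $(H_1,\ldots,H_N)$ of a member of $\mathcal H$,
there are $F_1,\ldots,F_N$ meeting the requirements of $[H,k]$ such that $\Phi$,
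querying only these sets, prints a string of $Y$ within $N$ steps. One direction
follows from compactness of $\mathcal H$. For the other, put $F_n=H_n$ for $n>N$.

Let
$$
J=\lceil m/\gamma\rceil,\qquad a=m^32^{\lceil\alpha m/\gamma\rceil},\qquad
s=32a2^{\lceil m/r\rceil}.
$$
The number of initial parts $(H_1,\ldots,H_J)$ is at most
$2^{bJ(J+1)2^{\alpha J}}$, and this is at most $2^a$ for large $m$. There are two
cases.

\emph{Case 1: some $Y\subseteq\B^m$ with $|Y|\le s$ is excluded by no
$H\in\mathcal H$.} Given $m$, we can find such a $Y$ by enumeration. Its elements
have complexity at most $\log s+O(\log m)$, which is at most $\beta'm$ for large
$m$. Since $G$ does not exclude $Y$, there is an $F\in[G,k]$ for which the output
of $\Phi^F$ starts with a string in $Y$. This computation uses only
$F_1,\ldots,F_{k'}$ for some $k'\ge k$. Put $G'_n=F_n$ for $n\le k'$ and
$G'_n=G_n$ for $n>k'$.

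\emph{Case 2: every $Y\subseteq\B^m$ with $|Y|\le s$ is excluded by some
$H^Y\in\mathcal H$.} Color $Y$ by $(H^Y_1,\ldots,H^Y_J)$. Lemma~\ref{cover} gives
a cover $Y_1,\ldots,Y_q$ of $\B^m$ that uses at most $r$ colors, with
$q\le2^m/a+1$. Put $k'=k$ and
$$
G'_n=G_n\cup H^{Y_1}_n\cup\dots\cup H^{Y_q}_n.
$$
We check that $(G',k)$ is a condition. Clearly $|G'_n|=O(2^{\alpha n})$, and
$G'_n=G_n$ for $n\le k$. For $k<n\le J$ the union has at most $r+1$ different
terms, so $|G'_n|\le2^{\gamma n}$ by~\eqref{room}. For $n>J$ and large $m$,
$$
\frac{|G'_n|}{2^{\alpha n}}\le(q+1)b
\le b\Bigl(\frac{2^{(1-\alpha/\gamma)m}}{m^3}+2\Bigr)
\le2^{(1-\alpha/\gamma)m}\le2^{(\gamma-\alpha)n}.
$$
So $G'$ is admissible. Every $F\in[G',k]$ belongs to all the sets $[H^{Y_i},k]$.
Hence the output of $\Phi^F$ does not start with a string in any $Y_i$, and so it
has fewer than $m$ bits. The statement is proved.

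Now start with the condition $(G,0)$ in which $G_n$ is the set of $n$-bit strings
of complexity less than $\alpha n$. Apply the statement repeatedly, treating each
machine infinitely often and letting $m$ increase. We get a nested sequence of
nonempty compact sets. Let $F$ belong to their intersection. Every infinite
sequence computable from $F$ has dimension at most $\beta'$.

The oracle $F$ satisfies (d) of Theorem~\ref{oracle}, so it computes an
$\alpha$-everywhere complex sequence $\omega$. This proves the first claim. A
$\beta$-everywhere complex sequence has dimension at least $\beta$, so $\omega$
computes none. The second claim now follows from the implication
(a)$\Rightarrow$(b) of Theorem~\ref{oracle}, applied with oracle $\omega$ and
rate $\beta$.
\end{proof}

In terms of mass problems we obtain the following.

\begin{corollary}
For $\alpha,\beta\in(0,1)$, the problem of producing a $\beta$-everywhere complex
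sequence is Muchnik reducible to the problem of producing an $\alpha$-everywhere
complex sequence if and only if $\beta\le\alpha$.
\end{corollary}

\end{document}
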